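\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Supporting elements and the splitting problem]{Supporting elements and the splitting problem for selections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Balashov--Repov\v{s} theorem on the splitting of uniformly continuous selections of set-valued mappings with uniformly convex images. The splitting is obtained by maximizing one fixed linear functional. We use neither continuity of intersections of set-valued mappings nor metric projections. The proof also yields an explicit modulus of continuity, whose order is exact for moduli of convexity of the second order.
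\end{abstract}

\maketitle

\section{Introduction}

Many selection problems of set-valued analysis concern a mapping which is given as an intersection of two others. Such a mapping may fail to be lower semicontinuous even when both of them are continuous, so Michael's theorem \cite{Michael} need not apply. If the selection is required to be uniformly continuous, one has to rely still more on the geometry of the images.

All Banach spaces below are real. We write $B_r(a)$ for the closed ball with center $a$ and radius $r$, and $\la p,x\ra$ for the value of $p\in E^*$ at $x\in E$. The {\it supporting function} of a set $A\subset E$ is $s(p,A)=\sup_{x\in A}\la p,x\ra$, and a point of $A$ at which this supremum is attained is a {\it supporting element}. The Hausdorff distance is denoted by $h$. We use Polyak's notion of uniform convexity in the following form.

\begin{Def}[cf. \cite{Polyak}]\label{def}
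Let $\delta:(0,\ep_0]\to(0,+\infty)$. A nonempty closed convex subset $A\ne E$ of a Banach space $E$ is {\it uniformly convex with modulus} $\delta$ if for all $\ep\in(0,\ep_0]$
\begin{equation}\label{uc}
x,y\in A,\quad \|x-y\|\ge\ep\quad\Longrightarrow\quad
B_{\delta(\ep)}\Bigl(\frac{x+y}{2}\Bigr)\subset A .
\end{equation}
\end{Def}

The usual definition has $\|x-y\|=\ep$ in (\ref{uc}). This makes no difference, since a longer segment contains a segment of length $\ep$ with the same midpoint. Decreasing $\delta$ if necessary, we always assume that $\delta(\ep)\le\ep/2$.

The splitting problem is due to Repov\v{s} and Semenov \cite{RS}. One is given set-valued mappings $F_i:T\to 2^{E_i}$, $i=1,2$, a linear surjection $L:E_1\oplus E_2\to E$ and a continuous selection $f$ of $L(F_1,F_2)$. The question is whether $f=L(f_1,f_2)$ for some continuous selections $f_i$ of $F_i$. Counterexamples and positive results in finite dimensions can be found in \cite{BR1,RS}.

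Balashov and Repov\v{s} \cite[Theorem 3.2]{BR2} gave an affirmative answer in the class of uniformly continuous mappings. They assumed that the spaces $E_i$ are uniformly convex, that the images $F_i(t)$ are uniformly convex with a common modulus, and that $\ker L$ satisfies condition (\ref{C}) below. Their argument has three steps: the origin is projected onto $L^{-1}(f(t))$; the intersection $H(t)$ of this affine subspace with $F_1(t)\times F_2(t)$ is shown to be uniformly continuous; and the origin is projected onto $H(t)$. Both projections are controlled by a separate theorem on intersections \cite[Theorem 3.1]{BR2}, and each step inverts a modulus of convexity. Continuity of intersections is also the main theme of the later work on nonconvex sets \cite{BR3,Ivanov}.

We replace these three steps by one. We fix a functional which does not vanish on $\ker L$ and take its maximum point on $H(t)$. A single midpoint estimate (Lemma \ref{key}) shows both that this point exists and that it depends uniformly continuously on $t$. The only results which the proof quotes are the Hahn--Banach theorem, the open mapping theorem and the uniform boundedness principle.

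The ingredients have predecessors. Stability of the supporting elements of a uniformly convex set in the Hausdorff metric was proved in \cite[Theorem 2.3]{BR4}, extending an estimate of Pli\'s \cite{Plis}. That theorem would require continuity of $H$ to be known in advance. The comparison of two nearby midpoints in Lemma \ref{key} is taken from the proof of \cite[Lemma 3.2]{BR2}. What we add is a shift of the midpoint along $\ker L$, which makes any study of the continuity of $H$ unnecessary.

\section{Boundedness of uniformly convex sets}

We need only one general property of uniformly convex sets. It is known: see \cite[Theorem 2.1]{BR2}, where the diameter is estimated by moving along the dual unit sphere. We keep this idea, but connectedness of the sphere is all that we shall use.

\begin{Lm}\label{bounded}
If $\dim E\ge2$, then every uniformly convex set $A\subset E$ is bounded.
\end{Lm}

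\begin{proof}
Fix $\ep\in(0,\ep_0]$ and write $\delta=\delta(\ep)$. Let $S$ be the set of unit functionals $p$ with $s(p,A)<+\infty$. Since $A\ne E$, the set $S$ is nonempty by the separation theorem.

Let $p\in S$ and choose $a\in A$ with $\la p,a\ra>s(p,A)-\delta/2$. Given $x\in A$ with $\|x-a\|\ge\ep$, let $y\in[a,x]$ be the point at distance $\ep$ from $a$. By (\ref{uc}) we have $\la p,\frac{a+y}{2}\ra+\delta\le s(p,A)$. Hence $\la p,y-a\ra\le-\delta$, that is,
$$
\la p,x-a\ra\le-\frac{\delta}{\ep}\,\|x-a\| .
$$
So every unit functional $q$ with $\|q-p\|\le\delta/\ep$ satisfies $s(q,A)\le\la q,a\ra+\ep$ and belongs to $S$. The radius $\delta/\ep$ does not depend on $p$, so $S$ is open and closed in the unit sphere of $E^*$, which is connected. Thus every functional is bounded on $A$, and $A$ is bounded by the uniform boundedness principle.
\end{proof}

A half-line in $\R$ shows that the condition on the dimension is needed.

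\section{Supporting elements and the splitting of selections}

Let $T$ be a metric space and let $E_1$, $E_2$, $E$ be Banach spaces. For $w=(w_1,w_2)\in E_1\oplus E_2$ put $\|w\|=\max\{\|w_1\|,\|w_2\|\}$. We make the following assumptions.

\begin{itemize}
\item[(a)] The images of $F_i:T\to2^{E_i}$, $i=1,2$, are uniformly convex with a common modulus $\delta$.
\item[(b)] $L:E_1\oplus E_2\to E$ is a continuous linear surjection with kernel $\LL$, and there is $C\in(0,1]$ such that
\begin{equation}\label{C}
\|w_i\|\ge C\|w\|,\qquad \forall w\in\LL,\quad i=1,2 .
\end{equation}
\item[(c)] $f(t)\in L(F(t))$ for all $t\in T$, where $F(t)=F_1(t)\times F_2(t)$.
\end{itemize}

By the open mapping theorem there is $\kappa>0$ such that every $v\in E$ has a preimage under $L$ of norm at most $\kappa\|v\|$. Put
$$
H(t)=F(t)\cap L^{-1}(f(t)),\qquad
d(t,t')=h(F(t),F(t'))+\kappa\|f(t)-f(t')\| .
$$
The sets $H(t)$ are nonempty and closed, and a splitting of $f$ is the same thing as a selection of $H$. If $\LL\ne\{0\}$, we fix once and for all, by the Hahn--Banach theorem,
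$$
e\in\LL,\quad p\in(E_1\oplus E_2)^*\qquad\text{with}\qquad \|e\|=\|p\|=\la p,e\ra=1 .
$$

\begin{Lm}\label{key}
Let $\LL\ne\{0\}$, $w\in H(t)$ and $w'\in H(t')$. If $d(t,t')<\delta(\ep)$ and $\|w-w'\|\ge2\ep/C$, then
\begin{equation}\label{gain}
s(p,H(t))\ge\frac{\la p,w\ra+\la p,w'\ra}{2}+\frac{\delta(\ep)-d(t,t')}{2}.
\end{equation}
\end{Lm}

\begin{proof}
Write $\delta=\delta(\ep)$ and $\sigma=\kappa\|f(t)-f(t')\|$. Then $\sigma\le d(t,t')<\delta$ and $h(F(t),F(t'))<\delta-\sigma$. So we can choose points
$$
x\in L^{-1}(f(t)),\quad \|x-w'\|\le\sigma,\qquad\text{and}\qquad
y\in F(t),\quad \|y-w'\|<\delta-\sigma .
$$
In particular $\|x-y\|<\delta$. Since $w-x\in\LL$, condition (\ref{C}) gives
$$
\|w_i-y_i\|\ge C\|w-x\|-\delta\ge C\|w-w'\|-2\delta\ge\ep,\qquad i=1,2 .
$$
Applying (\ref{uc}) in each coordinate we get $B_\delta\bigl(\frac{w+y}{2}\bigr)\subset F(t)$. The point
$$
z=\frac{w+x}{2}+\frac{\delta}{2}\,e
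$$
lies in this ball, and $Lz=f(t)$. Hence $z\in H(t)$. Finally, $\la p,x\ra\ge\la p,w'\ra-d(t,t')$, so $\la p,z\ra$ is at least the right side of (\ref{gain}).
\end{proof}

\begin{Th}\label{main}
Under assumptions {\rm(a)--(c)} there are selections $f_i(t)\in F_i(t)$, $i=1,2$, such that $f(t)=L(f_1(t),f_2(t))$ and, for all $t,t'\in T$ and $\ep\in(0,\ep_0]$,
\begin{equation}\label{est}
d(t,t')<\delta(\ep)\quad\Longrightarrow\quad \|f_i(t)-f_i(t')\|<\frac{2\ep}{C},\qquad i=1,2 .
\end{equation}
In particular, if $F_1$ and $F_2$ are uniformly continuous in the Hausdorff metric and $f$ is uniformly continuous, then $f_1$ and $f_2$ are uniformly continuous.
\end{Th}

\begin{proof}
Suppose first that $\LL\ne\{0\}$ and that $\dim E_i\ge2$ for some $i$. Then $F_i(t)$ is bounded by Lemma \ref{bounded}, and $\diam H(t)\le C^{-1}\diam F_i(t)$ by (\ref{C}). So $m(t)=s(p,H(t))$ is finite.

By Lemma \ref{key} with $t'=t$, any two points of $H(t)$ at which $p$ exceeds $m(t)-\delta(\ep)/2$ are at distance less than $2\ep/C$. Hence a maximizing sequence is a Cauchy sequence, and $p$ attains the value $m(t)$ at a point
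$$
w(t)=(f_1(t),f_2(t))\in H(t).
$$
Let $d(t,t')<\delta(\ep)$. By symmetry we may assume that $m(t)\le m(t')$. If we had $\|w(t)-w(t')\|\ge2\ep/C$, then Lemma \ref{key} would give
$$
m(t)>\frac{m(t)+m(t')}{2}\ge m(t),
$$
which is absurd. This proves (\ref{est}).

Two degenerate cases remain. If $\LL=\{0\}$, then $w(t)=L^{-1}f(t)$ satisfies $\|w(t)-w(t')\|\le d(t,t')$, and (\ref{est}) follows.

Otherwise, by (\ref{C}), we have $E_1=E_2=\R$, $\LL=\R e$, $|e_i|\ge C$ and $\dim E=1$. Then $L$ has a linear right inverse $R$ with $\|R\|\le\kappa$. The condition $Rf(t)+\tau e\in H(t)$ says that $\tau$ belongs to both of the closed intervals
$$
I_i(t)=e_i^{-1}\bigl(F_i(t)-(Rf(t))_i\bigr),\qquad i=1,2 .
$$
Let $a_i(t)\le b_i(t)$ be their endpoints, possibly infinite. Since the intervals meet, both contain $\tau(t)=\min\{b_1(t),b_2(t),\max\{a_1(t),a_2(t),0\}\}$. The endpoints, and hence $\tau$, change by at most $d(t,t')/C$ when $t$ is replaced by $t'$. So $w(t)=Rf(t)+\tau(t)e$ changes by at most $2d(t,t')/C$, which again gives (\ref{est}).

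The last assertion follows from (\ref{est}), because $h(F(t),F(t'))$ equals $\max_i h(F_i(t),F_i(t'))$.
\end{proof}

The proof of the splitting theorem is now complete. Nothing in the rest of the paper is needed for it.

\begin{Remark}
Theorem \ref{main} contains \cite[Theorem 3.2]{BR2}. There the norms of $E_i$ are uniformly convex and all images contain balls of a fixed radius $r_0$; one may take any $\ep_0<2r_0$ in Definition \ref{def}. We have used neither assumption. The estimate (\ref{est}) does not involve the diameters of the images or their distances from the origin. It also shows that $f_1$ and $f_2$ are continuous at every point where $F_1$, $F_2$ and $f$ are.
\end{Remark}

\begin{Remark}
The condition $A\ne E$ of Definition \ref{def} is implicit in \cite{BR2}, where the modulus is finite and the images are treated as bounded. It cannot be dropped. Indeed, let $N$ be an uncomplemented closed subspace of $l_4$ (see \cite{Murray}), let $E_1=E_2=l_4$, and let $L$ be the quotient map with kernel $\LL=\{(x,x)\mid x\in N\}$. Take $T=E$, $f(t)=t$ and $F_i(t)=l_4$. A uniformly continuous splitting $g=(f_1,f_2)$ would give a uniformly continuous retraction $w\mapsto w-g(Lw)+g(0)$ onto $\LL$. By a theorem of Lindenstrauss \cite{Lind}, a reflexive subspace which is a uniformly continuous retract of a Banach space is complemented in it. Thus $\LL$, and therefore $N$, would be complemented.
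\end{Remark}

If $\delta(\ep)=c\ep^2$, then (\ref{est}) gives
$$
\|f_i(t)-f_i(t')\|\le\frac2C\sqrt{\frac{d(t,t')}{c}}\qquad\text{whenever } d(t,t')<c\ep_0^2 .
$$
So Lipschitz data admit a splitting which is H\"older continuous with exponent $\frac12$ at small distances. The power of $d$ cannot be increased for any choice of splitting, as the next example shows (compare \cite[Remark 3.4]{BR2} and the example following \cite[Theorem 2.3]{BR4}).

\begin{Example}
Let $E_1=E_2=E$ be the Euclidean plane and $L(u,v)=u+v$, so that $C=1$ and $\kappa=\frac12$. For $t\in T=\{0\}\cup\{1/n\mid n\ge2\}$ put
$$
c_t=\bigl(t,\sqrt{1-t^2}-2\bigr),\qquad F_1(t)=B_1(0)\cap B_2(c_t),\qquad f(t)=\bigl(0,2\sqrt{1-t^2}\bigr),
$$
and let $F_2(t)$ be the reflection of $F_1(t)$ in the vertical axis. These sets are uniformly convex with modulus $\ep^2/16$, $\ep\in(0,1]$. Since $\|c_t\|^2=5-4\sqrt{1-t^2}\le1+4t^2$, we have
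$$
B_{1-2t^2}(0)\subset F_i(t)\subset B_1(0)=F_i(0).
$$
Also $\|f(t)-f(0)\|\le2t^2$. Hence $d(t,0)\le3t^2$, and the data are uniformly continuous on the compact space $T$. The point $f(t)$ is the sum of the unique highest points $(\pm t,\sqrt{1-t^2})$ of $F_1(t)$ and $F_2(t)$, so there is only one splitting. For it
$$
\|f_1(t)-f_1(0)\|\ge t\ge\sqrt{d(t,0)/3}.
$$
\end{Example}

\begin{Remark}
The intersection theorem \cite[Theorem 3.1]{BR2}, which we have avoided, can also be freed from metric projections and hence from reflexivity. Apart from this, the following argument is that of \cite{BR2}.

Let $A,A'\subset E$ satisfy (\ref{uc}), let $D,D'\subset E$ be closed and convex, and let $A\cap D$ and $A'\cap D'$ be nonempty. Suppose that $h(A,A')<\alpha$, $h(D,D')<\beta$ and $\alpha+\beta\le2\delta(\ep)$. Then
$$
h(A\cap D,A'\cap D')\le\max\{\beta,\alpha+\ep\}.
$$
Indeed, given $b\in A'\cap D'$, choose $y\in A$ and $x\in D$ with $\|y-b\|<\alpha$ and $\|x-b\|<\beta$. Move along a segment from $x$ to a point of $A\cap D$, and let $a$ be the first point which belongs to $A$. Then $a\in A\cap D$. If $a=x$, then $\|a-b\|<\beta$. Otherwise $\frac{a+x}{2}\notin A$, although this point is within $\delta(\ep)$ of $\frac{a+y}{2}$. Hence $\|a-y\|<\ep$ and $\|a-b\|<\alpha+\ep$. The claim follows by symmetry. Without the restriction on $\alpha+\beta$, it holds with $\max\{\diam A,\diam A'\}$ in place of $\ep$. Passing to the infimum in $\alpha$, $\beta$ and $\ep$, we obtain the estimate of \cite[Theorem 3.1]{BR2}.
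\end{Remark}

\end{document}
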